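\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\def\k{{\Bbbk}}
\def\g{{\mathfrak{g}}}
\def\sl{{\mathfrak{sl}}}
\def\l{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\E{{\sf{E}}}
\def\F{{\sf{F}}}
\def\A{{\sf{A}}}
\def\B{{\sf{B}}}
\def\1{{\mathbf{1}}}
\def\K{{\mathcal{K}}}
\def\U{{\mathcal{U}}}
\def\bU{{\overline{\mathcal{U}}}}
\def\J{{\mathcal{J}}}
\def\bi{{\mathbf{i}}}
\def\bj{{\mathbf{j}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Transient maps and categorical $\g$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simply-laced Kac--Moody algebra. Cautis showed that a $(\g,\theta)$ action carries an action of a quiver Hecke algebra modulo transient maps, and that for $\sl_n$ the relations hold exactly. We determine, in characteristic zero, the algebras $\g$ for which the relations can always be made exact: they are all except $\widehat{\sl}_n$ with $n \ge 5$. When one auxiliary axiom on the set of weights is omitted, we construct actions with no exact quiver Hecke structure in affine type $A$ and in every indefinite type.
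\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Actions of $\g$ on categories}

Let $\Gamma$ be a finite connected graph without loops or multiple edges and let $\g$ be its Kac--Moody algebra. A weight module for $\g$ is a collection of vector spaces together with operators $E_i, F_i$ obeying the Chevalley relations. To categorify it one replaces the spaces by categories, the operators by functors $\E_i, \F_i$ and the relations by isomorphisms such as
\begin{equation}\label{eq:comm}
\E_i \F_i \1_\l \cong \F_i \E_i \1_\l \oplus \1_\l^{\oplus \la \l, \alpha_i \ra} \quad \text{ for } \la \l, \alpha_i \ra \ge 0.
\end{equation}

The 2-representations of Khovanov--Lauda \cite{KL} and Rouquier \cite{R} involve more than this. They come with natural transformations $X_i$ of $\E_i$ and $T_{ij}: \E_i \E_j \rightarrow \E_j \E_i$ which generate a quiver Hecke algebra. The structure theory of categorical actions rests on these transformations, so one would like to know when their existence is automatic.

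\subsection{$(\g,\theta)$ actions and transient maps}

For $\g = \sl_2$, Cautis, Kamnitzer and Licata \cite{CKL} built $X$ and $T$ out of a degree two class $\theta$ which acts as a Lefschetz operator on the summands $\1_\l$ in (\ref{eq:comm}). They first obtain the relations up to certain degree two endomorphisms of identity functors, which they call \emph{transient maps}, and then correct $X$ one weight at a time.

Cautis \cite{C} axiomatized this situation for any $\Gamma$ under the name of a \emph{$(\g,\theta)$ action} (section \ref{se:defgtheta}). He proved that such an action carries a quiver Hecke action modulo transient maps, and he removed the transient maps when $\g = \sl_n$. His paper leaves open whether they can be removed in general. Until they are, one only knows that a quotient of the given action is a 2-representation.

We show that in general they cannot be removed. Our first result (Theorem \ref{th:main}) gives the complete answer in characteristic zero: every $(\g,\theta)$ action carries an exact quiver Hecke action if and only if $\Gamma$ is not a cycle of length at least five.

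The list of exceptions is short because the last of Cautis's axioms, which he describes as inessential, turns out to restrict the set of weights severely. We therefore also study \emph{weak} $(\g,\theta)$ actions, for which this axiom is omitted. Our second result (Theorem \ref{th:weak}) is that for these exactness fails whenever $\Gamma$ contains a cycle or is of indefinite type. We do not decide the question for weak actions in finite type or in affine types $D$ and $E$.

There are two different obstructions. Both come from the fact that the relations are unchanged when every $X_i$ is translated by a central element $z$ of degree two. The first is that the translations needed locally may have monodromy around a cycle of $\Gamma$. The second occurs even for trees. In indefinite type the root lattice contains the weights of a highest weight module and, disjoint from them, those of a lowest weight module. We force different translations on these two sets.

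\subsection{Relation to earlier work}

Quiver Hecke algebras over a graded ground ring, with a constant term in the quadratic relation, appear in \cite{R} and \cite{KK}. In affine type $A$, Mackaay and Thiel \cite{MT} used a parameter of degree two of this kind to categorify affine Schur algebras, and our main example is a rank two version of their bimodule construction. Thus the deformations in sections \ref{se:example} and \ref{se:cycles} are not new. What we prove there is that they satisfy the axioms and that no other choice of $X_i$ and $T_{ij}$, however it depends on the weight, obeys the undeformed relations. In section \ref{se:indefinite} we use a degree estimate whose proof follows the analysis of traces by Beliakova, Habiro, Lauda and Webster \cite{BHLW2}.

\subsection{The infinite dihedral group}

The main example (section \ref{se:example}) is an action of $\widehat{\sl}_n$ by singular Soergel bimodules \cite{Wi} for the infinite dihedral group. Its weights form a strip in $\Z^2$, and each side of the strip carries one of the two simple reflections. An exact quiver Hecke action would produce a linear form on which the two reflections agree up to a scalar but which neither of them fixes. There is no such form. This example can be read independently of the later sections.

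\section{Main definitions and results}

Throughout, $\k$ is a field and $\Gamma$ also denotes the set of vertices of the graph. We fix a weight lattice with a symmetric bilinear form. It contains linearly independent simple roots $\alpha_i$, whose Gram matrix is the Cartan matrix, and weights $\Lambda_i$ with $\la \Lambda_i, \alpha_j \ra = \delta_{ij}$. The root lattice is $Y$, the Weyl group is $W$, and we put $Y_\k = Y \otimes \k$, $\l_i = \la \l, \alpha_i \ra$ and $N(\l) = \la \l, \l \ra$.

Identity 2-morphisms are written $I$. The grading shift is $\la 1 \ra$, and
$$\End^d(\A) = \Hom(\A, \A \la d \ra), \qquad \bigoplus_{[n]} \A = \bigoplus_{r=0}^{n-1} \A \la n-1-2r \ra.$$
A \emph{monomial} is a composition of $\E$s and $\F$s. We do not distinguish between bicategories and 2-categories.

\subsection{$(\g,\theta)$ actions}\label{se:defgtheta}

Following \cite[Section 2.2]{C}, a {\bf $(\g,\theta)$ action} is a graded, additive, $\k$-linear, idempotent complete 2-category $\K$ whose objects are indexed by weights, together with 1-morphisms
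$$\E_i \1_\l = \1_{\l+\alpha_i} \E_i \quad \text{ and } \quad \F_i \1_{\l+\alpha_i} = \1_\l \F_i$$
and a linear map $Y_\k \rightarrow \End^2(\1_\l)$ for each $\l$. The image of $\theta \in Y_\k$ is again written $\theta$. Let $\Omega = \{ \l : \1_\l \ne 0 \}$. The axioms are as follows.

\begin{enumerate}
\item[(i)] $\End^d(\1_\l) = 0$ for $d < 0$, and $\End^0(\1_\l) = \k \cdot I$. The space of maps between any two 1-morphisms is finite dimensional.
\item[(ii)] The right and left adjoints of $\E_i \1_\l$ are $\1_\l \F_i \la \l_i+1 \ra$ and $\1_\l \F_i \la -\l_i-1 \ra$.
\item[(iii)] If $\l_i \ge 0$ then $\E_i \F_i \1_\l \cong \F_i \E_i \1_\l \oplus \bigoplus_{[\l_i]} \1_\l$. If $\l_i \le 0$ then $\F_i \E_i \1_\l \cong \E_i \F_i \1_\l \oplus \bigoplus_{[-\l_i]} \1_\l$.
\item[(iv)] If $i \ne j$ then $\F_j \E_i \1_\l \cong \E_i \F_j \1_\l$.
\item[(v)] Let $\l_i \ge 0$ and $\l + \alpha_i \in \Omega$. The map $I \theta I \in \End^2(\E_i \1_\l \F_i)$ induces an isomorphism between $\l_i+1$ of the $\l_i+2$ summands $\1_{\l+\alpha_i}$ if $\la \theta, \alpha_i \ra \ne 0$, and between none of them otherwise. The analogous statement holds for $\F_i \1_\l \E_i$ when $\l_i \le 0$.
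\item[(vi)] If $\alpha = \alpha_i$, or $\alpha = \alpha_i + \alpha_j$ with $i,j$ adjacent, then $\l + r \alpha \notin \Omega$ for $|r| \gg 0$.
\item[(vii)] If $\delta$ is the sum of the simple roots of a triangle or a square in $\Gamma$, then $\l + r \delta \notin \Omega$ for $r \gg 0$, and $\la \l, \delta \ra > 0$ for all $\l \in \Omega$.
\item[(viii)] If $i \ne j$ and $\l + \alpha_i, \l + \alpha_j \in \Omega$, then $\l, \l + \alpha_i + \alpha_j \in \Omega$.
\end{enumerate}
If only (i)--(vii) are imposed we speak of a {\bf weak $(\g,\theta)$ action}.

\subsection{Quiver Hecke actions}

A {\bf quiver Hecke action} on $\K$ consists of scalars $t_{ij} \in \k^\times$ for $i \ne j$, with $t_{ij} = t_{ji}$ when $i,j$ are not adjacent, and of 2-morphisms
$$X_i \in \End^2(\E_i \1_\l) \quad \text{ and } \quad T_{ij}: \E_i \E_j \1_\l \rightarrow \E_j \E_i \1_\l \la - \la \alpha_i, \alpha_j \ra \ra$$
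for all $\l$, subject to the following relations.

\begin{enumerate}
\item[(H1)] $T_{ii}^2 = 0$ and $T_{ii} (X_i I) - (I X_i) T_{ii} = I = (X_i I) T_{ii} - T_{ii} (I X_i)$.
\item[(H2)] If $i \ne j$ then $(I X_i) T_{ij} = T_{ij} (X_i I)$ and $(X_j I) T_{ij} = T_{ij} (I X_j)$.
\item[(H3)] If $i \ne j$ then $T_{ji} T_{ij}$ equals $t_{ij} (X_i I) + t_{ji} (I X_j)$ when $i,j$ are adjacent, and $t_{ij} I$ otherwise.
\item[(H4)] The difference $(T_{jk} I)(I T_{ik})(T_{ij} I) - (I T_{ij})(T_{ik} I)(I T_{jk})$ equals $t_{ij} I$ when $i = k$ is adjacent to $j$, and is zero otherwise.
\end{enumerate}
For us these relations are always exact equalities in $\K$. We will use (H1) mainly through the following observation.

\begin{Lemma}\label{lem:nil}
Let $P$ be a polynomial ring, let $s$ be the automorphism exchanging two of its variables $x,y$, and let $\partial = (x-y)^{-1}(1-s)$. Suppose that $f,g \in P$ and $T \in \k \partial$ satisfy $Tf - gT = 1$ as operators on $P$. Then $g = s(f) \ne f$.
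\end{Lemma}
\begin{proof}
Write $T = \kappa \partial$. By the Leibniz rule $\kappa \partial(f) + \kappa (s(f) - g) \partial = 1$. Apply this first to $1$ and then to $x$.
\end{proof}

\subsection{The main results}

We use one result of \cite{C}, namely Theorem 2.2 together with Remark 2.3: \emph{if $\g = \sl_n$ then every $(\g,\theta)$ action carries a quiver Hecke action.}

\begin{Theorem}\label{th:main}
Let $\k$ have characteristic zero. Every $(\g,\theta)$ action carries a quiver Hecke action if and only if $\Gamma$ is not a cycle of length $n \ge 5$.
\end{Theorem}

\begin{Theorem}\label{th:weak}
In each of the following cases there is a weak $(\g,\theta)$ action which carries no quiver Hecke action, for any choice of the scalars $t_{ij}$.
\begin{enumerate}
\item[(a)] $\Gamma$ contains a cycle and $\k$ is arbitrary. Here $\Omega$ can be taken to be the set of weights of an integrable highest weight module.
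\item[(b)] $\Gamma$ is a tree of indefinite type and $\k$ has characteristic zero.
\end{enumerate}
\end{Theorem}

In particular these actions cannot be made into 2-representations with the same $\E_i$. The only graphs not covered by Theorem \ref{th:weak} are those of finite type and of affine types $D$ and $E$.

\begin{Remark}
Apart from the quoted result for $\sl_n$, our proof of Theorem \ref{th:main} is independent of the characteristic.
\end{Remark}

\section{The main example}\label{se:example}

In this section $\Gamma = \Z/n$ is a cycle of length $n \ge 5$ and $\delta = \sum_i \alpha_i$.

\subsection{Weights}

Define $\varpi_p$ for $p \in \Z$ by $\varpi_0 = \Lambda_{-1} - \Lambda_0$ and $\varpi_{p+1} = \varpi_p + \alpha_p$. Then $\varpi_{p+n} = \varpi_p + \delta$, and $\la \varpi_p, \alpha_i \ra$ is $1$ if $p \equiv i+1$, is $-1$ if $p \equiv i$, and is zero otherwise. We take
$$\Omega = \{ \varpi_p + \varpi_q : p,q \in \Z \}.$$
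Each element has a unique expression with $p \le q \le p+n$, so we identify $\Omega$ with this strip in $\Z^2$. We call $(p,q)$ \emph{interior} if $p < q < p+n$.

For $\l \in 2\varpi_0 + Y$ there is a unique $k(\l) \in \Z^\Gamma$ with $\sum_i k_i = 2$ and $\l_i = k_{i+1} - k_i$. It satisfies
$$k(\varpi_p + \varpi_q) = e_p + e_q \quad \text{ and } \quad k(\l + \alpha_i) = k(\l) - e_i + e_{i+1},$$
and it determines $\l$ modulo $\Z \delta$. Hence $\Omega$ is the set on which all $k_i \ge 0$. A step $\l \rightarrow \l + \alpha_i$ within $\Omega$ is either a horizontal edge $(p,q) \rightarrow (p+1,q)$ of the strip with $p \equiv i$, or a vertical edge $(p,q) \rightarrow (p,q+1)$ with $q \equiv i$.

An $\alpha_i$-string in $\Omega$ has at most three elements. If it has two then both are interior. Those with three elements are, for $p \equiv i$,
\begin{align}
\label{eq:sstring} &(p,p) \rightarrow (p,p+1) \rightarrow (p+1,p+1), \\
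\label{eq:tstring} &(p,p+n) \rightarrow (p+1,p+n) \rightarrow (p+1,p+n+1).
\end{align}

\subsection{Rings and bimodules}

Let $P = \k[x,y,z]$, with all variables in degree two. Let $s$ and $t$ be the automorphisms fixing $z$ such that $s$ exchanges $x$ with $y$ and $t$ exchanges $x$ with $y+z$. For $\l = (p,q)$ set
$$R_\l = P^s \text{ if } q = p, \qquad R_\l = P^t \text{ if } q = p+n, \qquad R_\l = P \text{ if $\l$ is interior},$$
and set $R_\l = 0$ for $\l \notin \Omega$. Let $\K$ be the 2-category of graded bimodules over these rings which are finitely generated on each side.

If $\l$ and $\l + \alpha_i$ lie in $\Omega$ we define both $\E_i \1_\l$ and $\1_\l \F_i$ to be the bimodule $P$, shifted by $\la 1 \ra$ when the target is not interior. For $\theta \in Y_\k$ we define the endomorphism $\theta$ of $\1_{(p,q)}$ to be multiplication by
$$\la \theta, \varpi_p \ra x + \la \theta, \varpi_q \ra y.$$
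On the sides of the strip this is a multiple of $x+y$, which is fixed by $s$ and $t$.

\begin{Proposition}
These data form a $(\g,\theta)$ action.
\end{Proposition}
\begin{proof}
Axiom (i) holds because $\End^*(\1_\l) = R_\l$ and the bimodules are finitely generated. Axiom (vi) follows from the description of $\Omega$ by $k \ge 0$, and (vii) is vacuous. For (viii), let $a$ and $b$ be corresponding coordinates of $e_{i+1} - e_i$ and $e_{j+1} - e_j$. As $i \ne j$, they are not both $1$ and not both $-1$. So $0$ and $a+b$ are both at least $\min(a,b)$, which gives (viii).

Suppose one side of (iv) is nonzero. Then $\l$ and $\l + \alpha_i - \alpha_j$ lie in $\Omega$, and by (viii) so do $\l - \alpha_j$ and $\l + \alpha_i$. The last two weights have $k = e_i + e_j$ and $k = e_{i+1} + e_{j+1}$, so they are interior. Thus both sides of (iv) are $P \otimes_P P$, with the same shift.

Axioms (ii), (iii) and (v) concern a single string. They are clear for strings with at most two elements. Since $s$ and $t$ differ by a change of variables it is enough to treat (\ref{eq:sstring}). There the bimodules give induction from $P^s$ to $P$, and restriction shifted by $\la 1 \ra$. We have
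$$P = P^s \oplus P^s x \quad \text{ and } \quad \Hom^*_{P^s}(P,P^s) \cong P \la 2 \ra,$$
the latter being generated by $\partial$. The second formula gives (ii). The first gives (iii) at the ends of the string, while in the middle both compositions are $P \otimes_{P^s} P \la 1 \ra$. Finally, at the middle weight $(p,q)$, the component of multiplication by $\theta$ from $P^s$ to $P^s x$ is
$$\partial(\theta) = \la \theta, \varpi_p - \varpi_q \ra = \pm \la \theta, \alpha_i \ra.$$
This is (v).
\end{proof}

\subsection{The obstruction}

\begin{Theorem}\label{th:example}
Over any field, the $(\g,\theta)$ action above carries no quiver Hecke action.
\end{Theorem}
\begin{proof}
Suppose that it carries one. Every edge of the strip has an interior endpoint, so the map $X_i$ on this edge is multiplication by a linear form in $x,y,z$.

Consider consecutive horizontal edges $(p,q) \rightarrow (p+1,q) \rightarrow (p+2,q)$. The middle point is interior, so $q \not\equiv p+1$ and hence $\E_{p+1} \1_{(p,q)} = 0$. On the bimodule $\E_{p+1} \E_p \1_{(p,q)}$, which is a shift of $P$, the left side of (H3) therefore vanishes. So the two linear forms are nonzero multiples of each other. It follows that all edges in row $q$ give forms spanning the same subspace $h_q \subset P$. In the same way the edges in column $p$ give a subspace $v_p$.

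Next take the unit square with lowest corner $(q-2,q)$. All four corners are interior, and the vertices $q-2$ and $q$ of $\Gamma$ are distinct and not adjacent. By (H3) the map $T$ attached to this square is a nonzero scalar, so (H2) gives $h_q = h_{q+1}$. Write $h$ for this common subspace.

On the string (\ref{eq:sstring}) we have $\E_i \E_i = P \la 1 \ra$ as a $P^s$-bimodule, and its endomorphisms of degree $-2$ are the multiples of $\partial$. By (H1) and Lemma \ref{lem:nil}, $h$ is spanned by a form
$$f = ax + by + cz \quad \text{ with } a \ne b,$$
and $v_p = s(h)$ for all $p$. The string (\ref{eq:tstring}) similarly gives $v_{p+1} = t(h)$. Hence $st(f)$ is a multiple of $f$. But $st(f) = f + (a-b)z$, and $f$ is not a multiple of $z$. This is a contradiction.
\end{proof}

\begin{Remark}
The element $z$ commutes with all the $\E_i$ and $\F_i$. Setting it to zero makes $s = t$ and removes the obstruction, in agreement with the theorem of Cautis.
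\end{Remark}

\section{Obtaining obstructions from cycles in $\Gamma$}\label{se:cycles}

We now turn to weak actions. This section proves Theorem \ref{th:weak}(a).

\subsection{The 2-category $\U$}\label{se:U}

Orient $\Gamma$. Let $\U$ be the Khovanov--Lauda--Rouquier 2-category over $\k$ for the polynomials $Q_{ij}(u,v) = Q_{ji}(v,u) = u-v$ when $i \rightarrow j$, and $Q_{ij} = 1$ when $i \ne j$ are not adjacent. The definitions in \cite{KL,CL} and in \cite{R} agree by \cite{B}. Its 1-morphisms are sums of shifts of monomials. We write $x$ for the dot on $\E_i$ and $R(\beta)$ for the quiver Hecke algebra of weight $\beta$. We need the following facts.

\begin{enumerate}
\item[(U1)] $\U$ is generated by dots, crossings and one adjunction $(\eta, \varepsilon)$, subject to the quiver Hecke relations and to the invertibility of certain maps as in (iii) and (iv). In (iii) the components involving $\1_\l$ are $\varepsilon \circ x^r$ or $x^r \circ \eta$ for $0 \le r < |\l_i|$, and no other component involves a dot. Axiom (ii) holds as well \cite{R,B}.
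\item[(U2)] $\Pi_\l := \End^*(\1_\l)$ is the polynomial algebra on the bubbles of positive degree with a fixed orientation, of which there is one for each vertex and each degree $2, 4, \dots$. We have
$$\bigoplus_{\bi,\bj} \Hom^*(\E_\bi \1_\l, \E_\bj \1_\l) = R(\beta) \otimes \Pi_\l,$$
where $\bi, \bj$ run over words of weight $\beta$. Modulo maps factoring through shorter monomials, $\End^*(\E_\bi \F_\bj \1_\l)$ is spanned by products of quiver Hecke elements on $\E_\bi$ and on $\F_\bj$ with elements of $\Pi_\l$. See \cite[Section 3.2]{KL} for spanning and \cite{D,We} for linear independence.
\item[(U3)] A bubble slides through $\E_i$ up to a nonzero scalar and terms involving only dots and bubbles of lower degree. In degree two there are linear isomorphisms $Y_\k \rightarrow \Pi_\l^2$, $\theta \mapsto b_\theta$, with
\begin{equation}\label{eq:slide}
b_\theta I - I b_\theta = \la \theta, \alpha_i \ra x \in \End^2(\E_i \1_\l).
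\end{equation}
For $\l = 0$ the $b_\theta$ are combinations of circles without dots \cite{KL,BHLW2}.
\item[(U4)] The adjunctions can be scaled so that all 2-morphisms are cyclic \cite{BHLW1}.
\end{enumerate}

\begin{Remark}\label{re:theta}
Relation (\ref{eq:slide}) implies axiom (v). Indeed, it expresses the endomorphism $I b_\theta I$ of $\E_i \1_\l \F_i$ as $-\la \theta, \alpha_i \ra x$ plus an endomorphism of $\1_{\l+\alpha_i}$ of positive degree. The latter induces no isomorphism between summands, while by (U1) the dot carries each of the first $\l_i+1$ summands isomorphically to the next. The case of $\F_i \1_\l \E_i$ is the same.
\end{Remark}

\subsection{Deformed cyclotomic quotients}

Choose $c_{ij} \in \k$ for each arrow $i \rightarrow j$. Let $z$ have degree two and let $\U_c$ be the 2-category over $\k[z]$ defined as in (U1) with
$$Q_{ij}(u,v) = Q_{ji}(v,u) = u - v + c_{ij} z \quad \text{ for } i \rightarrow j.$$
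It satisfies (ii)--(iv) by \cite{B}, and $\U_c / z \U_c = \U$.

Put $\Lambda = 2 \sum_i \Lambda_i$ and let $R^\Lambda(\beta)$ be the quotient of the corresponding quiver Hecke algebra over $\k[z]$ by $x_1^2$. By \cite{KK,Ka}, $\U_c$ acts by bimodules over the algebras $R^\Lambda(\beta)$, with $\F_i$ acting by induction. This action categorifies the integrable module $V(\Lambda)$, with $R^\Lambda(\beta)$ in weight $\Lambda - \beta$. Each $R^\Lambda(\beta)$ is finitely generated over $\k[z]$.

Let $p_j \in R^\Lambda(\beta)$ be the central element which is the sum of the dots on all strands labelled $j$. Consider the 2-category of bimodules generated by the image of $\U_c$ and the $p_j$, and let $\K_c$ be its idempotent completion. We let $\theta \in Y_\k$ act by $-\sum_j \la \theta, \alpha_j \ra p_j$.

\begin{Lemma}
$\K_c$ is a weak $(\g,\theta)$ action.
\end{Lemma}
\begin{proof}
Axioms (ii)--(iv) hold in $\U_c$. The elements $\theta$ satisfy (\ref{eq:slide}), so (v) follows as in Remark \ref{re:theta}.

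Let $M$ be the image of $\End^*_{\U_c}(\1_\l)$ in the centre of $R^\Lambda(\beta)$. It is bounded below and $M/zM$ is a quotient of $\Pi_\l$. Hence $M$ vanishes in negative degrees and $M^0 = \k \cdot I$. Each $p_j$ slides through $\E_i$ and $\F_i$ up to a dot, so $\End^*_{\K_c}(\1_\l)$ is generated by $M$ and the $p_j$. Since the bimodules are finitely generated over $\k[z]$, this proves (i).

The weights of $V(\Lambda)$ satisfy $N(\l) \le N(\Lambda)$ and $\l \le \Lambda$, which gives (vi) and the first half of (vii). If $\delta$ is as in (vii) then $\la \alpha_i, \delta \ra \le 0$ for every $i$, so $\la \l, \delta \ra \ge \la \Lambda, \delta \ra > 0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:weak}(a)}

If $\Gamma$ contains a cycle then $H^1(\Gamma,\k) \ne 0$, so it is enough to prove the following.

\begin{Proposition}
$\K_c$ carries a quiver Hecke action if and only if the class of $c$ in $H^1(\Gamma,\k)$ is zero.
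\end{Proposition}
\begin{proof}
If $c_{ij} = \gamma_i - \gamma_j$ then adding $\gamma_i z$ to the dots labelled $i$ removes the constant terms from the $Q_{ij}$ and gives a quiver Hecke action.

Conversely, suppose we have a quiver Hecke action. Taking mates gives maps $X_i$ and $T_{ij}$ on the $\F$s which satisfy (H1)--(H3) up to signs and a change of the scalars. Maps between monomials $\F_\bi \1_\Lambda$ are elements of the algebras $R^\Lambda(\beta)$.

Let $\A$ be $\1_\Lambda$, or $\F_i \1_\Lambda$ with $i \ne j$. We claim that
\begin{equation}\label{eq:notbelow}
X_j I \in \End^2(\F_j \A) \text{ is not of the form } I f \text{ with } f \in \End^2(\A).
\end{equation}
Otherwise, on $\F_j \F_j \A$ the map $I X_j I$ commutes with $T = T_{jj} I$, and (H1) shows that $T$ has a left inverse. As $T^2 = 0$ this forces $\F_j \F_j \A = 0$. But the corresponding vector of $V(\Lambda)$ is nonzero. This proves the claim.

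We have $R^\Lambda(\alpha_i) = \k[z,x_1]/(x_1^2)$. So by (\ref{eq:notbelow}) the map $X_i$ on $\F_i \1_\Lambda$ equals $a_i(x_1 + \gamma_i z)$ for some $a_i \in \k^\times$ and $\gamma_i \in \k$.

Now let $i \rightarrow j$. The quiver Hecke algebra of weight $\alpha_i + \alpha_j$ is non-negatively graded, so it agrees with $R^\Lambda(\alpha_i + \alpha_j)$ in degrees at most three. Thus the two maps $T$ between $\F_j \F_i \1_\Lambda$ and $\F_i \F_j \1_\Lambda$ are multiples of the crossing, and their composition on $\F_j \F_i \1_\Lambda$ is $\kappa(x_1 - x_2 + c_{ij} z)$ for some $\kappa \in \k$. If $\kappa = 0$ then (H3) contradicts (\ref{eq:notbelow}). So both maps are nonzero, and (H2), which is an equation in degree three, shows that $X_j I = a_j(x_2 + \gamma_j z)$ on $\F_j \F_i \1_\Lambda$. Relation (H3) now reads
$$\kappa (x_1 - x_2 + c_{ij} z) = t a_i (x_1 + \gamma_i z) + t' a_j (x_2 + \gamma_j z)$$
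for some scalars $t,t'$. Comparing coefficients gives $c_{ij} = \gamma_i - \gamma_j$.
\end{proof}

\section{Obtaining obstructions in indefinite type}\label{se:indefinite}

In this section we prove Theorem \ref{th:weak}(b). So $\Gamma$ is a tree of indefinite type and $\k$ has characteristic zero. We only use weights in $Y$ and declare all other objects to be zero.

\subsection{Truncations of $\U$}

We first need quotients of $\U$ which satisfy (vi) but which remember any prescribed finite part of $\U$. For $h \ge 0$ let $\J_h \subset \U$ be the ideal generated by the identity 2-morphisms of all $\1_\mu$ with $N(\mu) > h$.

\begin{Lemma}\label{lem:degree}
A nonzero homogeneous element of $\J_h \cap \End^*(\1_\l)$ has degree greater than $h - N(\l)$.
\end{Lemma}
\begin{proof}
Consider the trace of the graded category of 1-morphisms between two given weights, that is, the sum of all $\End^*(\A)$ modulo the relations $fg = gf$. We claim that it vanishes in negative degrees.

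Let $f$ be an endomorphism of a monomial, of negative degree, and argue by induction on the length of the monomial. By (iii) and (iv), up to classes supported on shorter monomials we may assume that it is $\E_\bi \F_\bj \1_\nu$. By (U2) we may then assume that $f$ is a product of two quiver Hecke elements and an element of $\Pi_\nu$. One of the first two factors has negative degree. Now $R(\beta)$ is the Ext algebra of a semisimple complex \cite{VV}, so it is graded Morita equivalent to a non-negatively graded algebra. Hence its elements of negative degree are sums of commutators. The claim follows.

An element of $\J_h \cap \End^*(\1_\l)$ is a sum of compositions $\1_\l \rightarrow \B \1_\mu \A \rightarrow \1_\l$, where $\A, \B$ are monomials and $N(\mu) > h$. Let $\A^\vee$ be the monomial adjoint to $\A$. By adjunction such a composition has the form
$$\1_\l \xrightarrow{\eta} \A^\vee \A \xrightarrow{f I} \A^\vee \A \xrightarrow{\varepsilon} \1_\l$$
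with $f \in \End^*(\A^\vee)$. By (U4) it depends only on the class of $f$ in the trace, so it vanishes unless $\deg f \ge 0$. The degrees of $\eta$ and $\varepsilon$ add up to $N(\mu) - N(\l)$. Indeed, for $\A = \E_i \1_\l$ or $\F_i \1_\l$ their sum is $2(1 \pm \l_i) = N(\l \pm \alpha_i) - N(\l)$, and it is additive under composition.
\end{proof}

\begin{Lemma}\label{lem:faithful}
Fix $i,j,\l$ and $d$. Then $\J_h \cap \End^d(\E_i \E_j \1_\l) = 0$ for $h \gg 0$.
\end{Lemma}
\begin{proof}
The space is finite dimensional and the $\J_h$ decrease, so it suffices to treat the ideal $\J = \bigcap_h \J_h$. By (U2), $\End^*(\E_i \E_j \1_\l)$ is $\Pi_\l[x_1,x_2]$ if $i \ne j$. If $i = j$ it is a matrix algebra over $\Pi_\l[x_1,x_2]^{S_2}$. In either case, if $\J$ meets it nontrivially then $\J$ contains a nonzero polynomial
$$f = \sum_{r=0}^m f_r x_2^r, \qquad f_r \in \Pi_\l[x_1], \quad f_m \ne 0,$$
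where $x_2$ is the dot on $\E_i$. Multiply by $x_2^a$ and close up this strand. We obtain an element $\sum_r B_{a+r} f_r$ of $\J \cap \End^*(\E_j \1_\l)$, where $B_{a+r}$ is a bubble with $a+r$ dots to the left of $\E_j$.

For $a \gg 0$ this element is nonzero. Indeed, by (U3) the term $B_{a+m}$ involves linearly a generator of $\Pi_\l$ which occurs in none of the $f_r$ and in none of the other $B_{a+r}$. Closing up the remaining strand in the same way gives a nonzero element of $\J \cap \Pi_\l$. This contradicts Lemma \ref{lem:degree}.
\end{proof}

\subsection{Translation}

Let $\U[z] = \U \otimes_\k \k[z]$, with $z$ of degree two.

\begin{Lemma}\label{lem:tau}
There is a $\k[z]$-linear automorphism $\tau$ of $\U[z]$ which fixes all 1-morphisms, crossings, units and counits, and which satisfies
$$\tau(x) = x + z \quad \text{ and } \quad \tau(b_\theta) = b_\theta + \la \theta, \l \ra z \in \End^2(\1_\l).$$
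\end{Lemma}
\begin{proof}
The substitution $x \mapsto x+z$ preserves the quiver Hecke relations and changes the maps inverted in (U1) by unitriangular matrices. So it defines an automorphism $\tau$, which is the identity modulo $z$. By adjunction and (U2), each unit and counit has the lowest degree in its $\Hom$ space, so it is fixed by $\tau$.

For reasons of degree, $\tau(b_\theta) = b_\theta + \phi(\l) z$ on $\1_\l$ for some scalar $\phi(\l)$. We have $\phi(0) = 0$ because a circle without dots is composed of a unit and a counit. Applying $\tau$ to (\ref{eq:slide}) gives $\phi(\l + \alpha_i) - \phi(\l) = \la \theta, \alpha_i \ra$. Hence $\phi(\l) = \la \theta, \l \ra$.
\end{proof}

\subsection{Construction of the action}

Since $\Gamma$ is of indefinite type there is $\beta = \sum n_i \alpha_i \in Y$ with all $n_i > 0$ and all $\la \beta, \alpha_i \ra < 0$ \cite[Theorem 4.3]{Kac}. After replacing $\beta$ by a multiple we can choose a word $i_1, \dots, i_L$ such that
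\begin{itemize}
\item consecutive letters are equal or adjacent,
\item every vertex occurs twice in a row somewhere, and
\item $\alpha_{i_2} + \dots + \alpha_{i_{L-1}} = 2 \beta$.
\end{itemize}
To do so, take a walk visiting all vertices and repeat its letters as needed. Put $\mu_1 = -\beta - \alpha_{i_1}$ and $\mu_{r+1} = \mu_r + \alpha_{i_r}$, and write $\E(r) = \E_{i_r} \1_{\mu_r}$. Thus $\E(1)$ ends at $-\beta$ and $\E(L)$ starts at $\beta$.

By Lemma \ref{lem:faithful} we can fix $h \ge 0$ so that
\begin{equation}\label{eq:h}
\J_h \cap \End^d(\E(r+1) \E(r)) = 0 \quad \text{ for } 1 \le r < L \text{ and } d \le 2.
\end{equation}
Set $\bU = \U / \J_h$. The automorphism $\tau$ descends to $\bU[z]$.

The weight $-\beta$ is dominant. Let $\Omega_-$ be the set of weights of $V(-\beta)$ and let $\Omega_+ = -\Omega_-$. These sets are disjoint, since they consist of elements of negative and of positive height respectively. Let $\J_\pm \subset \bU$ be the ideal generated by the identity 2-morphisms of all $\1_\mu$ with $\mu \notin \Omega_\pm$.

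\begin{Lemma}\label{lem:ends}
The identity of $\E(1)$ does not lie in $\J_-$, and the identity of $\E(L)$ does not lie in $\J_+$.
\end{Lemma}
\begin{proof}
On $\Omega_-$ we have $N \le N(\beta) < 0 \le h$. So the action of $\U$ on the cyclotomic categorification of $V(-\beta)$ factors through $\bU / \J_-$. In it $\E(1)$ is nonzero, because $\la -\beta, \alpha_{i_1} \ra > 0$. For the second statement use the lowest weight action obtained by exchanging $\E$s and $\F$s.
\end{proof}

Now consider the 2-category with the same 1-morphisms as $\bU[z]$ whose 2-morphisms are those lying in
\begin{equation}\label{eq:K}
\bigl( \bU + \J_+[z] \bigr) \cap \bigl( \tau(\bU) + \J_-[z] \bigr).
\end{equation}
Each of the two terms is the sum of a graded sub-2-category and a graded ideal, so (\ref{eq:K}) is closed under both compositions. Let $\K$ be its idempotent completion.

Let $f$ be a 2-morphism of $\bU$ between 1-morphisms with source $\l$. Define
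$$f^\natural = \tau(f) \text{ if } \l \in \Omega_-, \qquad f^\natural = f \text{ if } \l \notin \Omega_-.$$
In the first case $\l \notin \Omega_+$, so $f^\natural \in \J_+[z]$. In the second case $f^\natural \in \J_-$. Thus $f^\natural$ always lies in (\ref{eq:K}). We let $\theta \in Y_\k$ act by $b_\theta^\natural$.

\begin{Proposition}
$\K$ is a weak $(\g,\theta)$ action.
\end{Proposition}
\begin{proof}
Axiom (i) is inherited from $\bU[z]$. Units and counits lie in $\bU \cap \tau(\bU)$ by Lemma \ref{lem:tau}, which gives (ii). For a fixed source $\l$ the operation $f \mapsto f^\natural$ preserves identities and vertical composition. So it carries the isomorphisms (iii) and (iv) of $\bU$ to isomorphisms in $\K$.

Axiom (v) is a statement about scalar matrix coefficients. These can be computed after setting $z = 0$, where it follows from Remark \ref{re:theta}. Axiom (vi) holds because $N \le h$ on $\Omega$, and (vii) is vacuous for a tree.
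\end{proof}

\subsection{Proof of Theorem \ref{th:weak}(b)}

Suppose that $\K$ carries a quiver Hecke action. By (U2) its dot on $\E(r)$ has the form
$$X(r) = a_r x + I b_{\theta_r} + c_r z \quad \text{ with } a_r, c_r \in \k \text{ and } \theta_r \in Y_\k.$$
On $\E(r+1) \E(r)$ let $x_1$ and $x_2$ be the dots of $\U$ on the right and left factors, and move all bubbles to the right using (\ref{eq:slide}). Then
\begin{align*}
I X(r) &= a_r x_1 + b_{\theta_r} + c_r z, \\
X(r+1) I &= a_{r+1} x_2 + \la \theta_{r+1}, \alpha_{i_r} \ra x_1 + b_{\theta_{r+1}} + c_{r+1} z.
\end{align*}
By (U2) each $T_{ij}$ is a scalar multiple of a crossing. By (\ref{eq:h}) we may compare coefficients in (H1) and (H3) as if we were in $\U[z]$.

If $i_r = i_{r+1}$ then (H1) and Lemma \ref{lem:nil} give
\begin{equation}\label{eq:equal}
a_r = a_{r+1} \ne 0, \qquad \theta_r = \theta_{r+1}, \qquad c_r = c_{r+1}, \qquad \la \theta_r, \alpha_{i_r} \ra = 0.
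\end{equation}
If $i_r$ and $i_{r+1}$ are adjacent then (H3) gives
\begin{equation}\label{eq:adjacent}
t \, I X(r) + t' \, X(r+1) I \in \k \cdot (x_1 - x_2)
\end{equation}
for some $t,t' \in \k^\times$. In particular $t \theta_r + t' \theta_{r+1} = 0$ and $t c_r + t' c_{r+1} = 0$.

So the $\theta_r$ are all nonzero multiples of one another. Every vertex occurs twice in a row, so by (\ref{eq:equal}) they are orthogonal to every root. Given this, (\ref{eq:adjacent}) also yields $t a_r + t' a_{r+1} = 0$. We conclude that all $a_r$ are nonzero and that the ratio $c_r / a_r$ does not depend on $r$.

It remains to compute this ratio at the two ends of the word. Since $X(L)$ lies in $\bU + \J_+[z]$, its coefficient $c_L I$ of $z$ lies in $\J_+$. By Lemma \ref{lem:ends} we get $c_L = 0$. On the other hand, $\theta_1$ is orthogonal to $Y$, so Lemma \ref{lem:tau} gives
$$\tau^{-1}(X(1)) = a_1 x + I b_{\theta_1} + (c_1 - a_1) z.$$
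This lies in $\bU + \J_-[z]$, so $c_1 = a_1$ by Lemma \ref{lem:ends}. The ratio is therefore both $0$ and $1$, which is absurd. \qed

\section{Proof of the quiver Hecke relations in the remaining cases}

In this section $\K$ is a $(\g,\theta)$ action over any field, so that (viii) is in force. We first determine the possible sets $\Omega$ and then construct the $X$s and $T$s.

\subsection{Strings and paths}

\begin{Lemma}\label{lem:strings}
$\Omega$ is stable under $W$. For every real root $\gamma$, each set $\Omega \cap (\l + \Z \gamma)$ is a finite unbroken string.
\end{Lemma}
\begin{proof}
Fix $\l \in \Omega$ and $i$. By (i) the Krull--Schmidt property holds in $\K$. Consider the rational vector space whose basis is the set of indecomposable 1-morphisms from $\l$ to $\l + \Z \alpha_i$, up to isomorphism and shift. By (iii) and (vi) it is an integrable $\sl_2$-module, and $\1_\l$ gives a nonzero vector of weight $\l_i$. Hence the whole string from $\l$ to $s_i \l$ lies in $\Omega$. This proves that $\Omega$ is $W$-stable and gives the second claim for simple roots. The general case follows by applying $W$.
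\end{proof}

A \emph{path} is a sequence of elements of $\Omega$ whose steps have the form $\pm \alpha_i$. By Lemma \ref{lem:strings}, each $\l \in \Omega$ is joined by a path to every $w \l$. It follows that it is also joined to $\l + \gamma$ whenever $\gamma$ is a real root and $\l + \gamma \in \Omega$.

We consider two moves on paths. The first cancels consecutive steps $\alpha_i$ and $-\alpha_i$, occurring in either order. The second interchanges consecutive steps $\alpha_i$ and $-\alpha_j$ with $i \ne j$. The result is again a path by (viii).

\begin{Lemma}\label{lem:paths}
These moves reduce any closed path to a constant one. If $\l + \sum m_i \alpha_i$ and $\l + \sum m'_i \alpha_i$ are joined by a path then $\l + \sum \max(m_i,m'_i) \alpha_i \in \Omega$.
\end{Lemma}
\begin{proof}
Among the paths obtainable from a given one choose a shortest. In it any two consecutive steps of opposite sign can be interchanged, and the result is again shortest. So every shuffle of its sequence of positive steps with its sequence of negative steps can be obtained. Any positive step is next to any given negative step in some shuffle. Hence no $\alpha_i$ occurs with both signs. This proves the first claim. The shuffle in which all positive steps come first proves the second.
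\end{proof}

\subsection{Triangles, squares and branch points}

\begin{Lemma}\label{lem:triangle}
If $\Gamma$ contains a triangle or a square then $\Omega$ is empty.
\end{Lemma}
\begin{proof}
We can choose a full subgraph $J$ which is a cycle $\{0,1,2\}$ or $\{0,1,2,3\}$. Let $\delta$ be its null root, $Y_J$ its root lattice and $W_J$ its Weyl group. Suppose $\mu \in \Omega$ and put $\ell = \la \mu, \delta \ra$, which is positive by (vii).

First, $N$ is bounded above on $\Omega \cap (\mu + Y_J)$. Indeed, every element of $\mu + Y_J$ is $W_J$-conjugate to a $J$-dominant one, and these lie on finitely many lines $\nu + \Z \delta$. On such a line $N(\nu + r \delta) = N(\nu) + 2 r \ell$, and $r$ is bounded above by (vii).

Second, if $\nu \in \Omega$ then $\nu - \delta$ lies in $\Omega$ and is joined to $\nu$. To see this, use the reflections in $\alpha_1$ and $\delta - \alpha_1$ to make $\nu$ pair non-negatively with both roots. It then pairs positively with one of them, say $\gamma$. So $\nu - \gamma \in \Omega$, and $\la \nu - \gamma, \delta - \gamma \ra \ge 2$ gives $\nu - \delta \in \Omega$.

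For $\xi$ in the span of the $\alpha_j$ with $j \in J \setminus \{0\}$, the group $W_J$ contains the translation
$$\mu \mapsto \mu + \ell \xi - \bigl( \la \mu, \xi \ra + \ell N(\xi)/2 \bigr) \delta$$
(see \cite[Section 6.5]{Kac}). For the triangle take $\xi = 2\alpha_1 + \alpha_2$ and $\xi' = \alpha_1 + 2\alpha_2$. For the square take $\xi = \alpha_1$ and $\xi' = \alpha_3$. In both cases the coordinatewise maximum $\xi''$ satisfies $N(\xi'') > N(\xi) = N(\xi')$.

Translate $\mu$ by $m \xi$ and by $m \xi'$, and subtract a multiple of $\delta$ from one of the results. We find that
$$\mu + m \ell \xi - n_m \delta \quad \text{ and } \quad \mu + m \ell \xi' - n_m \delta$$
are both joined to $\mu$, for some $n_m = m^2 \ell N(\xi)/2 + O(m)$. By Lemma \ref{lem:paths}, $\Omega$ contains $\mu + m \ell \xi'' - n_m \delta$. The value of $N$ on this weight is
$$m^2 \ell^2 \bigl( N(\xi'') - N(\xi) \bigr) + O(m),$$
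which is unbounded. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:D4}
If $\Gamma$ has a full subgraph of type $D_4$ then $|\l_i| \le 1$ for all $\l \in \Omega$ and all $i$.
\end{Lemma}
\begin{proof}
Let $\alpha_i$ and $\alpha_j$ be orthogonal. By Lemma \ref{lem:strings}, each set $\Omega \cap (\l + \Z \alpha_i + \Z \alpha_j)$ is connected and symmetric under both reflections. By Lemma \ref{lem:paths} it is closed under coordinatewise maxima. It is therefore a rectangle. The same then holds for any pair of roots conjugate to $\alpha_i, \alpha_j$.

In the usual coordinates for $D_4$ put
$$\gamma_1 = e_1 - e_2, \quad \gamma_2 = e_1 + e_2, \quad \gamma_3 = e_3 - e_4, \quad \gamma_4 = e_3 + e_4.$$
These roots are mutually orthogonal, $\gamma_1, \gamma_3, \gamma_4$ are simple, and $\gamma = \frac{1}{2} \sum_a \gamma_a$ is a root. The permutation $(13)(24)$ and the sign change of $e_2$ and $e_4$ generate a Klein four-group $V \subset W(D_4)$, which permutes the $\gamma_a$ simply transitively. So every pair of the $\gamma_a$ is conjugate to a pair of simple roots.

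Let $\Omega'$ be a nonempty intersection of $\Omega$ with a coset of the root lattice of $D_4$. The $\gamma_a$ span a sublattice of index two. By the first paragraph, $\Omega'$ is the union of at most two boxes, one for each coset of this sublattice. Each box is described by the maxima $(n_1,n_2,n_3,n_4)$ of the functions $\la \cdot, \gamma_a \ra$ on it, and these are attained simultaneously at a corner.

Let $n$ be the largest of all these numbers and suppose $n > 0$. The roots of $D_4$ are conjugate, so $\la \cdot, \gamma \ra \le n$ on $\Omega'$. Take a box in which $n$ occurs. It is fixed by a nontrivial element of $V$, so $n$ occurs twice. Evaluating $\la \cdot, \gamma \ra$ at the corner shows that the other two numbers vanish. After reordering, this box is $(n,n,0,0)$, and applying $V$ shows that the other one is $(0,0,n,n)$. Subtracting $\gamma$ from the corner of the first box gives an element of the second with coordinates $(n-1,n-1,-1,-1)$. Hence $n = 1$.

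This proves the claim for the vertices of the subgraph. It follows for all vertices because $\Gamma$ is connected, so that all simple roots are conjugate under $W$.
\end{proof}

\subsection{Defining the $X$s and $T$s}

\begin{Proposition}\label{prop:minuscule}
If $|\l_i| \le 1$ for all $\l \in \Omega$ and all $i$ then $\K$ carries a quiver Hecke action.
\end{Proposition}
\begin{proof}
If $\l$ and $\l + \alpha_i$ lie in $\Omega$ then $\l_i = -1$, and by (iii) the 1-morphisms $\E_i \1_\l$ and $\1_\l \F_i$ are mutually inverse equivalences. So every path defines an equivalence. By (iii) and (iv) its isomorphism class is unchanged by the two moves. By Lemma \ref{lem:paths} it therefore depends only on the endpoints.

Choose a base point in each path component of $\Omega$, and for each $\l \in \Omega$ let $\A_\l$ be the equivalence given by some path from the base point to $\l$. Choose also an isomorphism $\E_i \A_\l \cong \A_{\l + \alpha_i}$ for each step. Suppose that $\E_\bi \1_\l$ and $\E_\bj \1_\l$ are nonzero and have the same target $\mu$. Our choices identify both $\E_\bi \A_\l$ and $\E_\bj \A_\l$ with $\A_\mu$, and so determine a preferred isomorphism $\E_\bi \1_\l \rightarrow \E_\bj \1_\l$. Preferred isomorphisms are closed under vertical composition and under composition with further $\E$s on either side.

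Put $X_i = 0$ and $t_{ij} = 1$, and put $T_{ij} = 0$ if $i$ and $j$ are equal or adjacent. Otherwise $\E_i \E_j \1_\l$ and $\E_j \E_i \1_\l$ are both zero or both nonzero, and we let $T_{ij}$ be the preferred isomorphism.

Relation (H1) holds because $\E_i \E_i = 0$, and (H2) and (H3) are clear. In (H4) with $i = k$ the monomial $\E_i \E_j \E_i$ vanishes, since $\l_i = -1$ implies $(\l + \alpha_i + \alpha_j)_i \ge 0$. If $i \ne k$ and two of $i,j,k$ are equal or adjacent then both terms of (H4) are zero. In the remaining case both terms are the preferred isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

If $\Gamma$ is a cycle of length at least five then Theorem \ref{th:example} gives a $(\g,\theta)$ action with no quiver Hecke action.

Suppose it is not. If $\Gamma$ contains a triangle or a square then every $(\g,\theta)$ action is zero by Lemma \ref{lem:triangle}. If it contains neither but has a vertex of valence at least three, then it has a full subgraph of type $D_4$, and Lemma \ref{lem:D4} and Proposition \ref{prop:minuscule} apply. In the remaining case $\Gamma$ is a path. Then $\g = \sl_n$ and the result is that of \cite{C}. \qed

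\end{document}
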